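\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\AM}{{\mathrm{AM}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Quantization of the Alekseev--Meinrenken $r$-matrix]
{An elementary proof of the Enriquez--Etingof theorem on the
Alekseev--Meinrenken $r$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Etingof showed that a renormalized Lie associator is a
dynamical twist quantizing the Alekseev--Meinrenken $r$-matrix. For the
Knizhnik--Zamolodchikov associator, this twist is meromorphic and has no
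poles in an explicit neighborhood of zero. We give a simpler proof of the
whole theorem. The classical limit is read off from the hexagon equations.
For the analytic statement, we write each coefficient of the twist as a
series of rational functions, whose $n$th term is $O(n^{-2}\log^k n)$.
\end{abstract}

\maketitle

\section{Introduction}

To a finite dimensional Lie algebra $\g$ with an element $t\in S^2(\g)^\g$,
Alekseev and Meinrenken \cite{AM} attached a modified classical dynamical
$r$-matrix $\rho_\AM$ on $\g^*$. Its base is nonabelian, and the meaning of
quantization in this situation was explained by Xu \cite{Xu}.

In \cite{EE1}, Enriquez and Etingof quantized $\rho_\AM$ by the formula
$J(\la)=\Phi^{-1}(\hbar^{-1}\la)$, where $\Phi$ is a Lie associator. Their
main theorem (\cite{EE1}, Theorem 6.1) has four parts: $J$ is a dynamical
twist; its classical limit is $\rho_\AM$; it yields a quantum dynamical
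$R$-matrix; and for the Knizhnik--Zamolodchikov (KZ) associator it is
meromorphic on $\g^*$, with no poles in an explicit open set. The classical
limit is identified there through the classification of dynamical
$r$-matrices \cite{EV} (or, alternatively, through \cite{FP}). The analytic
part, which is the longest, rests on the meromorphic continuation of a family
of iterated integrals with complex exponents, and on their logarithmic
asymptotic expansions.

In this paper we prove all four parts (Theorem \ref{main}) without these
tools. We use only the definition of an associator, Drinfeld's construction
of the KZ associator, and the fact that the PBW star-product is
bidifferential.

The main change is in the analytic part. Let $P_n$ be the Frobenius
coefficients of the KZ equation at one of its singular points. One beta
integral expresses $\Phi^{-1}$ as a series in the $P_n$. After
renormalization, each order of $P_n$ in $\hbar$ is obtained from the lower
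orders by inverting a finite matrix, so it is a rational function of $\la$.
A single induction then bounds these functions and locates their poles. The
series converges on all of $\g^*$ away from these poles, so no separate
continuation argument is needed.

Let us indicate what is borrowed. The proof of part 1 is that of \cite{EE1},
phrased in terms of an algebra morphism. The proof of part 3 writes out the
combination of arguments of Drinfeld \cite{Dr1} and Xu \cite{Xu} which is
indicated in \cite{EE1}. Part 2 amounts to a known formula for some
coefficients of $\Phi$. Kurlin (\cite{K}, Lemma 4.2) derived it from the
hexagon equation in the metabelian quotient; we linearize the hexagons in one
generator, which takes a few lines. Regularized forms of the KZ equation are
standard (see \cite{Dr2} and \cite{DR}, Appendix B), and our series for
$\Phi^{-1}$ is a close relative of the Abel-type theorem for harmonic sums of
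\cite{CM}. The recursion for $P_n$ is of ABRR type; the relation of these
twists with ABRR equations for loop algebras is discussed in \cite{EE2}. To
our knowledge, the proof of part 4 is new. The separate results of
\cite{EE1} on pairs $(\g,Z)$, $Z\in\wedge^3(\g)^\g$, are not considered here.

\section{Dynamical twists and Lie associators}

We fix a finite dimensional Lie algebra $\g$ over $\CC$ and an element
$t\in S^2(\g)^\g$, which may be degenerate.

\subsection{The Alekseev--Meinrenken $r$-matrix}

The tensorands of $t$ span an ideal $\g_t\subset\g$. Choose a basis $(e_s)$
of $\g_t$ such that $t=\sum_s e_s\otimes e_s$. For $\la\in\g^*$, put
$x=t^\vee(\la)=\sum_s\la(e_s)e_s$. Then
$$
\rho_\AM(\la)=\varphi(\ad x^{(2)})(t),\qquad
\varphi(u)=\frac12\coth\frac u2-\frac1u .
$$
Here and below, $y^{(i)}$ denotes $y$ placed in the $i$th tensor factor.

\subsection{The star-product and the dynamical equations}

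We regard $y\in\g$ as the linear function $\la(y)$ on $\g^*$. Let $\g_\hbar$
be $\g[\hbar]$ with the bracket multiplied by $\hbar$. The PBW star-product
$*$ is the product of $U(\g_\hbar)$, transported to $S(\g)[\hbar]$ by
symmetrization. It is homogeneous for the grading $\deg\hbar=\deg\la(y)=1$,
and $\la(y)^{*k}=\la(y)^k$. It has the form
\begin{equation}\label{star}
f*g=fg+\sum_{m\ge1}\hbar^mD_m(f,g),
\end{equation}
where the $D_m$ are bidifferential operators with polynomial coefficients
\cite{Gu}. Let
$$
\cA_n=(U(\g)^{\otimes n}\,\wh\otimes\,\wh S(\g))[[\hbar]]
$$
be the degree completion of $U(\g)^{\otimes n}\otimes(S(\g)[\hbar],*)$, where
$U(\g)^{\otimes n}$ has degree $0$.

For $f\in\cA_2$, the element $f^{1,2}(\la+\hbar h^3)\in\cA_3$ is defined by
Taylor's formula, with symmetrized products in the third factor. It is the
image of $f$ under the continuous algebra morphism which fixes
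$U(\g)^{\otimes2}$ and sends $\la(y)$ to $\la(y)+\hbar y^{(3)}$. Indeed, the
two agree on the powers $\la(y)^k$ by the binomial formula, and these powers
span $S(\g)$. As usual, $f^{12,3}$ and $f^{1,23}$ are obtained by applying
the coproduct to the first and second factor.

\begin{definition} (\cite{Xu,EE1})
A {\it formal dynamical twist} for an associator
$\Phi\in U(\g)^{\otimes3}[[\hbar]]$ is a $\g$-invariant element
$J=1+\hbar j+O(\hbar^2)$ of $\cA_2$ such that
\begin{equation}\label{DTE}
J^{12,3}(\la)*J^{1,2}(\la+\hbar h^3)=\Phi^{-1}J^{1,23}(\la)*J^{2,3}(\la).
\end{equation}
It is called a {\it twist quantization} of $j-j^{2,1}$. A {\it quantum
dynamical $R$-matrix quantizing $r$} is a $\g$-invariant element
$R=1+\hbar r+O(\hbar^2)$ of $\cA_2$ such that
\begin{multline}\label{QDYBE}
R^{1,2}(\la)*R^{1,3}(\la+\hbar h^2)*R^{2,3}(\la)\\
=R^{2,3}(\la+\hbar h^1)*R^{1,3}(\la)*R^{1,2}(\la+\hbar h^3).
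\end{multline}
\end{definition}

\subsection{Lie associators}

Let $\cT_n$ be the degree completion of the algebra with generators
$t_{ij}=t_{ji}$ ($1\le i\ne j\le n$) of degree $1$ and relations
$[t_{ij},t_{ik}+t_{jk}]=0$, $[t_{ij},t_{kl}]=0$ for distinct indices. For
$F\in\cT_3$ and disjoint sets of indices $I_1,I_2,I_3$, let $F^{I_1,I_2,I_3}$
be the image of $F$ under $t_{pq}\mapsto\sum_{i\in I_p,\,j\in I_q}t_{ij}$. We
use the same notation for $E=e^{t_{12}/2}\in\cT_2$.

A {\it Lie associator} \cite{Dr2} is the exponential $\Phi(A,B)$ of a Lie
series, such that $\Phi=\Phi(t_{12},t_{23})$ and its inverse $K=\Phi^{-1}$
satisfy the pentagon and hexagon equations
\begin{align}
K^{12,3,4}K^{1,2,34}&=K^{1,2,3}K^{1,23,4}K^{2,3,4},\label{pent}\\
E^{12,3}&=\Phi^{3,1,2}E^{1,3}K^{1,3,2}E^{2,3}\Phi^{1,2,3},\label{hex1}\\
E^{1,23}&=K^{2,3,1}E^{1,3}\Phi^{2,1,3}E^{1,2}K^{1,2,3}.\label{hex2}
\end{align}
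The degree one part of (\ref{pent}) shows that $\Phi$ has no linear term.
Hence there is a series $\psi\in\CC[[u]]$ such that
\begin{equation}\label{psi}
K(A,B)\equiv1+\psi(\ad B)(A),
\end{equation}
where $\equiv$ means equality modulo words containing $A$ at least twice.

\subsection{Renormalization}\label{ren}

The algebra morphism $U(\g_\hbar)\to U(\g)[\hbar]$, $y\mapsto\hbar y$, is
injective. In terms of symmetrization, it is $f(\la)\mapsto f(\hbar\la)$.
Applied to the last factor, it sends $x^{(i)}$ to $\hbar t^{i,n+1}$. The
elements $\hbar t^{i,j}$ of $U(\g)^{\otimes(n+1)}[\hbar]$ satisfy the
relations of $\cT_{n+1}$, so we get a degree-preserving continuous morphism
$$
\theta:\cT_{n+1}\to\cA_n,\qquad
t_{ij}\mapsto\hbar t^{i,j},\quad t_{i,n+1}\mapsto x^{(i)}\qquad(i,j\le n).
$$
Its image consists of $\g$-invariant elements. By construction, $\theta(F)$
is obtained by substituting $\hbar t^{i,j}$ for $t_{ij}$ in $F$, viewing the
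last factor as a function on $\g^*$, and evaluating it at $\hbar^{-1}\la$.

If $F\in\cT_3$, $f=\theta(F)$ and $\{i,j,k\}=\{1,2,3\}$, then in $\cA_3$ we
have
\begin{equation}\label{dict}
\begin{aligned}
\theta(F^{i,j,4})&=f^{i,j}(\la),&\qquad
\theta(F^{i,j,k4})&=f^{i,j}(\la+\hbar h^k),\\
\theta(F^{12,3,4})&=f^{12,3}(\la),&
\theta(F^{1,23,4})&=f^{1,23}(\la).
\end{aligned}
\end{equation}
Indeed, both sides of each equality are continuous algebra morphisms in $F$,
and they agree on $t_{12},t_{13},t_{23}$.

\section{Three identities for associators}

\subsection{Consequences of the hexagon equations}

Let $\Phi$ be a Lie associator, and set
$S=\Phi^{2,1,3}E^{1,2}K^{1,2,3}\in\cT_3$.

\begin{proposition}\label{linear}
We have $\psi(u)-\psi(-u)=\varphi(u)$.
\end{proposition}

{\em Proof.} Equation (\ref{hex1}), with $(1,2,3)$ replaced by $(2,3,1)$,
reads $E^{23,1}=S^{2,1,3}E^{1,3}\Phi^{2,3,1}$. Equation (\ref{hex2}) reads
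$E^{1,23}=K^{2,3,1}E^{1,3}S$. Their product is
\begin{equation}\label{double}
e^{t_{12}+t_{13}}=S^{2,1,3}e^{t_{13}}S .
\end{equation}
Map $\cT_3$ to $\CC\langle\langle A,C\rangle\rangle$ by $t_{12}\mapsto A$,
$t_{13}\mapsto C$, $t_{23}\mapsto-A-C$. Put $u=\ad C$ and
$\chi=\psi(u)-\psi(-u)$. By (\ref{psi}) and the formula for the derivative of
the exponential,
$$
S\equiv1+(\tfrac12-\chi)A,\qquad
S^{2,1,3}\equiv1+(\tfrac12+\chi)A,\qquad
e^{-C}e^{A+C}\equiv1+\frac{1-e^{-u}}{u}A .
$$
Multiply (\ref{double}) on the left by $e^{-C}$. Since the elements $u^kA$
are linearly independent, we get
$$
\frac{1-e^{-u}}u=e^{-u}(\tfrac12+\chi)+(\tfrac12-\chi)
$$
in $\CC[[u]]$. This means that $\chi=\varphi(u)$.
\hfill\qed\medskip

\begin{proposition}\label{braid}
We have $S^{1,2,4}S^{1,3,24}S^{2,3,4}=S^{2,3,14}S^{1,3,4}S^{1,2,34}$.
\end{proposition}

{\em Proof.} Let $X^{ijk}$ be the common value of the two sides of
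(\ref{pent}), with $(1,2,3)$ replaced by a permutation $(i,j,k)$. The element
$E^{i,j}$ commutes with $K^{ij,k,4}$, and $E^{j,k}$ commutes with
$K^{i,jk,4}$. So the two expressions for $X^{ijk}$ give, respectively,
$$
S^{i,j,k4}=(X^{jik})^{-1}E^{i,j}X^{ijk},\qquad
S^{j,k,4}=(X^{ikj})^{-1}K^{i,k,j}E^{j,k}\Phi^{i,j,k}X^{ijk}.
$$
Substitute these in the desired identity, and cancel $(X^{321})^{-1}$ on the
left and $X^{123}$ on the right. It becomes
$$
K^{3,2,1}E^{1,2}\big(\Phi^{3,1,2}E^{1,3}K^{1,3,2}E^{2,3}\Phi^{1,2,3}\big)
=\big(E^{2,3}K^{2,3,1}E^{1,3}\Phi^{2,1,3}\big)E^{1,2}.
$$
By (\ref{hex1}), the left side is $K^{3,2,1}E^{1,2}E^{12,3}$. By (\ref{hex1})
with $1$ and $2$ exchanged, the right side is $K^{3,2,1}E^{12,3}E^{1,2}$.
These are equal, as $[t_{12},t_{13}+t_{23}]=0$.
\hfill\qed\medskip

\subsection{A series for the KZ associator}

Put $a=A/2\pi i$ and $b=B/2\pi i$. On the interval $0<z<1$, the equation
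$$
\frac{dG}{dz}=\Big(\frac bz+\frac a{z-1}\Big)G
$$
has unique solutions $G_b=P(z)z^b$ and $G_a=Q(1-z)(1-z)^a$, where $P,Q$ are
coefficientwise holomorphic in the unit disc and $P(0)=Q(0)=1$. The KZ
associator is $\Phi=G_b^{-1}G_a$. It is a Lie associator (\cite{Dr2}, where
the variable is $1-z$).

Write $P(z)=\sum_{n\ge0}P_nz^n$. The equation for $P$ is
$P'=[b,P]/z-aP/(1-z)$, that is,
\begin{equation}\label{rec}
P_0=1,\qquad nP_n-[b,P_n]=-a(P_0+\dots+P_{n-1})\quad(n\ge1).
\end{equation}
By induction, for $n\ge1$ every word occurring in $P_n$ contains the letter
$a$ at least once and at most $n$ times. Set
$$
\gamma_n=\prod_{l=1}^n\Big(1-\frac al\Big)^{-1}.
$$
The coefficient of $a^k$ in $\gamma_n$ is positive, and is at most
$(\sum_{l=1}^n1/l)^k\le(1+\log n)^k$.

\begin{proposition}\label{series}
For the KZ associator we have, coefficientwise,
$$
\Phi^{-1}=1+\sum_{n\ge1}\frac1n\,\gamma_n\,[b,P_n].
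$$
\end{proposition}

{\em Proof.} Let $H(z)=(1-z)^{-a}P(z)$, so that $H(0)=1$. We have
$$
H(z)=(1-z)^{-a}Q(1-z)(1-z)^a\,\Phi^{-1}z^{-b}.
$$
This tends to $\Phi^{-1}$ as $z\to1$, because $Q(1-z)=1+O(1-z)$ and the
conjugation only introduces powers of $\log(1-z)$. On the other hand,
$$
H'(z)=\sum_{n\ge1}z^{n-1}(1-z)^{-a}[b,P_n],
$$
and Euler's beta integral gives $\int_0^1z^{n-1}(1-z)^{-a}dz=\gamma_n/n$.

It remains to justify termwise integration. By (\ref{rec}) and induction on
the length of a word, its coefficient in $P_n$ is $O(n^{-1}\log^kn)$ for some
$k$. The coefficients of $(1-z)^{-a}$, as a series in $a$, are positive. So
for each word, the $n$th term of $H'$ has $L^1$-norm $O(n^{-2}\log^{k'}n)$
for some $k'$, and Fubini's theorem applies.
\hfill\qed\medskip

\section{The quantization theorem}

\subsection{Statement}

Let $\Omega\subset\g^*$ be the open set of all $\la$ such that every
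eigenvalue of $\ad t^\vee(\la)$ on $\g_t$ has imaginary part in
$(-2\pi,2\pi)$.

\begin{theorem}[\cite{EE1}]\label{main}
Let $\Phi$ be the image in $U(\g)^{\otimes3}[[\hbar]]$ of a Lie associator.
View the third factor as $\CC[\g^*]$ by symmetrization, and set
$J(\la)=\Phi^{-1}(\hbar^{-1}\la)$.

1. $J$ belongs to $\cA_2$, has the form $1+\hbar j+O(\hbar^2)$, and is a
formal dynamical twist for $\Phi$.

2. $J$ is a twist quantization of $\rho_\AM$, i.e., $j-j^{2,1}=\rho_\AM$.

3. $R(\la)=J^{2,1}(\la)^{-1}*e^{\hbar t/2}*J(\la)$ is a quantum dynamical
$R$-matrix quantizing $\rho_\AM+t/2$.

4. Let $\Phi$ be the KZ associator, and write $J=\sum_{N\ge0}\hbar^NJ_N$.
Then each $J_N$ converges near $0$, and its sum extends to a meromorphic
function on $\g^*$ with no poles in $\Omega$. This function takes values in a
finite dimensional subspace of $U(\g)^{\otimes2}$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

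Proof of 1. By Section \ref{ren}, $J=\theta(K)$, so $J$ is an invariant
element of $\cA_2$. By (\ref{dict}), $\theta$ takes (\ref{pent}) to
(\ref{DTE}). Since $\theta(t_{12})=\hbar t$ and $*$ is the pointwise product
modulo $\hbar$, formula (\ref{psi}) gives $J=1+\hbar j+O(\hbar^2)$ with
$j=\psi(\ad x^{(2)})(t)$.

\medskip
Proof of 2. As $t$ is symmetric and invariant,
$j^{2,1}=\psi(-\ad x^{(2)})(t)$. Now apply Proposition \ref{linear}.

\medskip
Proof of 3. We have $R=\theta(S)$, so $R$ is invariant. By (\ref{dict}),
$\theta$ takes the identity of Proposition \ref{braid} to (\ref{QDYBE}). The
coefficient of $\hbar$ in $R$ is $j-j^{2,1}+t/2=\rho_\AM+t/2$.

\medskip
Proof of 4. Put $\xi=x/2\pi i$. We set $A=t_{12}$, $B=t_{23}$ and keep the
notation $a,b,P_n,\gamma_n$ for the images under $\theta$. Thus
$a=\hbar t/2\pi i$ and $b=\xi^{(2)}$. Write $P_n=\sum_{m\ge0}\hbar^mP_{n,m}$,
and let $U_0\subset U_1\subset\cdots$ be the PBW filtration of $U(\g_t)$. We
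make three observations.

(a) {\it $P_{n,m}$ takes values in $U_{\min(n,m)}\otimes U(\g)$, and
$P_{n,0}=0$ for $n\ge1$.} Indeed, $b$ does not involve the first factor. So a
word with $k$ letters $a$ has its first factor in $U_k$, and it is divisible
by $\hbar^k$. For the words of $P_n$, $n\geq 1$, we have $1\le k\le n$.

(b) {\it The star-commutator with $b$ has the form
$$
[b,f]_*=\ad\xi^{(2)}(f)+\sum_{k\ge1}\hbar^kL_kf,
$$
where $\ad\xi^{(2)}$ acts pointwise, and the $L_k$ are differential operators
in $\la$ with polynomial, operator-valued coefficients.} This follows from
(\ref{star}).

(c) {\it We have $\ad\xi^{(2)}(P_{n,m})=-\ad\xi^{(1)}(P_{n,m})$.} Indeed,
$P_{n,m}$ is invariant, so it is killed by
$\ad e_s^{(1)}+\ad e_s^{(2)}+\delta_s$, where $\delta_s$ is the derivation
$\la(y)\mapsto\la([e_s,y])$. Multiply pointwise by $\la(e_s)$ and sum over
$s$. The derivations cancel, because $\sum_s\la(e_s)\la([e_s,y])=0$ by the
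invariance of $t$.

By (b) and (c), for $n,m\ge1$ the coefficient of $\hbar^m$ in (\ref{rec}) is
\begin{equation}\label{recm}
(n+\ad\xi^{(1)})P_{n,m}
=\sum_{k=1}^mL_kP_{n,m-k}-\frac t{2\pi i}\sum_{l=0}^{n-1}P_{l,m-1}.
\end{equation}

Fix an open ball $W\subset\g^*$ centered at $0$. Consider a sequence
$(g_n)_{n\ge1}$ of formal functions with values in a single finite
dimensional subspace of $U(\g)^{\otimes2}$. Call it {\it tame} if there are
an integer $k$ and a polynomial $q(\la)$ with no zeros in $\Omega$, such that
each $qg_n$ is the Taylor series of a holomorphic function on $W$, and
$$
qg_n=O\big((1+\log n)^k\big)\quad\text{uniformly on compact subsets of }W.
$$
Tameness is clearly preserved by sums, by multiplication by scalar sequences
which are $O((1+\log n)^k)$, and by the operation
$(g_n)\mapsto(\sum_{1\le l<n}g_l/l)$. It is also preserved by any fixed
differential operator with polynomial coefficients. This follows from Cauchy's
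estimates and the identity
$q^2\partial g=q\,\partial(qg)-(\partial q)\,qg$.

\begin{lemma}\label{tame}
For each $m\ge0$, the sequence $(nP_{n,m})_{n\ge1}$ is tame.
\end{lemma}

{\em Proof.} We use induction on $m$. For $m=0$ the sequence is zero. Let
$m\ge1$, and let $g_n$ be the right side of (\ref{recm}). The sequence
$(g_n)$ is tame by the induction hypothesis (the term $l=0$ is a constant).
Let $M_n(\la)$ be the operator $1+n^{-1}\ad\xi$ on $U_{\min(n,m)}$. Since
$M_n(0)=1$, (a) and (\ref{recm}) give
$$
nP_{n,m}=(M_n^{-1}\otimes1)\,g_n .
$$
All $g_n$ take values in $U_m\otimes V$ for one finite dimensional $V$, hence
so do all $nP_{n,m}$.

Since $W$ is bounded, for all large $n$ the function $M_n^{-1}$ is
holomorphic on $W$ and has norm at most $2$. For each of the finitely many
other $n$, we clear denominators by multiplying $q$ by the polynomial
$\det M_n$. It remains to see that $\det M_n$ has no zeros in $\Omega$. If
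$\la\in\Omega$, the eigenvalues of $\ad\xi$ on $\g_t$ have real parts in
$(-1,1)$. By the PBW theorem, an eigenvalue of $\ad\xi$ on $U_{\min(n,m)}$ is
a sum of at most $n$ of them, so it is not equal to $-n$.
\hfill\qed\medskip

Since $\theta$ preserves degrees, we may apply it termwise to Proposition
\ref{series}:
\begin{equation}\label{J}
J=1+\sum_{n\ge1}\frac1{n^2}\,\gamma_n\,[b,nP_n]_* ,
\end{equation}
coefficientwise in $\hbar$ and $\la$. The coefficient of $\hbar^k$ in
$\gamma_n$ is $(t/2\pi i)^k$ times a number bounded by $(1+\log n)^k$. So by
(b) and Lemma \ref{tame}, for $N\ge1$ we have $J_N=\sum_{n\ge1}w_n/n^2$ with
$(w_n)$ tame.

Let $q$ be the corresponding polynomial. The series $\sum_nqw_n/n^2$
converges uniformly on compact subsets of $W$. Its sum is therefore
holomorphic, with Taylor series $qJ_N$. As $0\in\Omega$, we have $q(0)\ne0$.
Hence $J_N$ converges near $0$ and extends to a meromorphic function on $W$,
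with values in a finite dimensional space and no poles in $W\cap\Omega$. The
extensions to different balls $W$ agree by the identity theorem. This proves
4 and completes the proof of the theorem.
\hfill\qed

\medskip\noindent
{\bf Remark 1.} Observation (c) is what produces the set $\Omega$. The
operators $L_k$ may raise the PBW degree of the second factor of $P_n$,
whereas the degree of the first factor stays at most $n$.

\medskip\noindent
{\bf Remark 2.} For $m=1$, the recursion gives
$P_{n,1}=-(n-\ad\xi^{(2)})^{-1}(t)/2\pi i$. So (\ref{J}) yields
$$
j(\la)=\frac1{2\pi i}\sum_{n\ge1}
\Big(\frac1n-\frac1{n-\ad\xi^{(2)}}\Big)(t),
$$
in agreement with the first order computation in \cite{EE1}, Section 6.2.

\end{document}
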